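\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Inertia Theorem\\ for Loewner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0<p_1<\cdots<p_n$ and $r>0$. R. Bhatia, S. Friedland and T. Jain
(Indiana Univ. Math. J., 65 (2016) 1251--1261) found the inertia of the
Loewner matrix $L_r=[(p_i^r-p_j^r)/(p_i-p_j)]$ and showed that its nonzero
eigenvalues are simple. We give a short proof of their whole theorem. One
differentiation formula gives the sign of every minor of $L_r$, for integer
and noninteger $r$ alike, and Perron's theorem then gives the sign of every
eigenvalue. The proof also answers their question why $[(p_i+p_j)^r]$ and
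$L_{r+1}$ have the same inertia.
\end{abstract}

\section{Introduction}

Fix real numbers $0<p_1<p_2<\cdots<p_n$. The {\it Loewner matrix} of the
function $t^r$ at these points is the real symmetric matrix
\[
L_r=\left[\frac{p_i^r-p_j^r}{p_i-p_j}\right]_{i,j=1}^n ,
\]
whose diagonal entries are read as $rp_i^{r-1}$. We are concerned with the
signs of its eigenvalues. For a real symmetric matrix $A$, the numbers of
positive, zero and negative eigenvalues, listed in this order, make up the
{\it inertia} $\In(A)$.

The interest in $L_r$ comes from matrix analysis: the derivative of the map
$A\mapsto A^r$ at $\mathrm{diag}(p_1,\ldots,p_n)$ is entrywise multiplication
by $L_r$. For $0<r<1$ this matrix is positive definite, in keeping with
Loewner's theory of operator monotone functions; see \cite[Chapter V]{bh}.
While studying the norm of the derivative, Bhatia and Holbrook \cite{bhol}
found that for $1<r<2$ only one eigenvalue is positive. They also treated
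$r=1,\ldots,n-1$, and conjectured the general pattern. Bhatia and Sano
\cite{bs} settled the range $2<r<3$. The complete answer is the following
theorem of Bhatia, Friedland and Jain \cite{bfj}.

\begin{theorem}\label{main}
For $r>0$ the matrix $L_r$ has the following properties.
\begin{itemize}
\item[{\rm (i)}] It is singular exactly when $r\in\{1,\ldots,n-1\}$.
\item[{\rm (ii)}] For an integer $r\le n$,
\[
\In(L_r)=\begin{cases}(k,\,n-r,\,k)&\text{if } r=2k,\\
(k,\,n-r,\,k-1)&\text{if } r=2k-1.\end{cases}
\]
\item[{\rm (iii)}] For a noninteger $r<n$,
\[
\In(L_r)=\begin{cases}(n-k,\,0,\,k)&\text{if }\lfloor r\rfloor=2k,\\
(k,\,0,\,n-k)&\text{if }\lfloor r\rfloor=2k-1.\end{cases}
\]
\item[{\rm (iv)}] For $r>n-1$ it has the same inertia as $L_n$.
\item[{\rm (v)}] Its nonzero eigenvalues are all simple.
\end{itemize}
\end{theorem}

The proof in \cite{bfj} has a separate argument for each part. Part (i) comes
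from counting the zeros of sums of powers, (ii) from a Vandermonde
factorisation, and (iv) from continuity in $r$. Part (iii) is an induction
that starts from Loewner's theorem and uses definiteness on a chain of
subspaces, the minmax principle and interlacing. Part (v) needs a homotopy
argument and Perron's theorem. Recently Dinh, Le and Ho
\cite[Section 5]{dlh} gave another derivation of the inertia. They obtain the
signs of the pivots of $L_r$ from a confluent determinant and the Wronskians
of $2n$ exponentials, and handle the singular integer cases by a polynomial
factorisation. The signs of the pivots do not by themselves give (v).

We shall read off all five parts from one statement.

\begin{theorem}\label{signs}
Let $r>0$, and number the eigenvalues of $L_r$ so that
$|\lambda_1|\ge\cdots\ge|\lambda_n|$. Then $\lambda_1>0$ and
\begin{equation}\label{rule}
\sgn\lambda_k=\sgn\big((1-r)(2-r)\cdots(k-1-r)\big),\qquad 2\le k\le n,
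\end{equation}
where $\sgn 0=0$. Further, $|\lambda_k|>|\lambda_{k+1}|$ whenever $k<n$ and
$\lambda_k\ne0$.
\end{theorem}

The key is the elementary formula
\begin{equation}\label{key}
\frac{x^r-y^r}{x-y}=r\,y^r\int_0^\infty (x+t)^{r-1}(y+t)^{-r-1}\,dt,
\qquad x,y>0.
\end{equation}
The integral converges for every $r$, and the case $x=y$ is not exceptional.
The formula reduces the minors of $L_r$ to determinants of the form
$\det[(x_i+y_j)^s]$, whose signs follow by induction from one step of
elimination. So there are no zeros to count, no confluent determinants or
homotopies, and no separate argument for integer $r$. Neither Loewner's
theorem nor Sylvester's law is used. Beyond calculus and basic linear algebra
we need only Perron's theorem, which \cite{bfj} already needs for Part (v).

The tools are familiar ones from the theory of total positivity \cite{k}.
Carlson and Gustafson \cite{cg} used integrals of the type (\ref{key}), with
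both exponents negative, to show that certain hypergeometric functions are
totally positive; here that is the range $0<r<1$. The signs in
Proposition \ref{power} below are known. They are classical for negative
exponents, and for positive exponents Jain \cite{j} deduced them from the
inertia theorem of Bhatia and Jain \cite{bj}. We prove them directly,
borrowing from those two papers the device of dividing by a power before
differentiating. The passage from minors to eigenvalues goes back to
Gantmacher and Krein \cite{gk}. It is used in \cite{bfj} for Part (v), and in
\cite{j} for the inertia of $[(1+x_ix_j)^r]$. Our contribution is the
observation that (\ref{key}) brings $L_r$ within reach of these tools for all
$r>0$.

Section 2 contains the proofs, followed by the answer to a question raised
in \cite{bfj}.

\section{Proofs and Remarks}

For $a,b>0$, $t\ge0$ and real $s$ we have
\begin{equation}\label{deriv}
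\frac{d}{dt}\left(\frac{t+a}{t+b}\right)^{s}
=s\,(b-a)\,\frac{(t+a)^{s-1}}{(t+b)^{s+1}}.
\end{equation}
Take $s=r$, $a=x$, $b=y$, and integrate over $(0,\infty)$. The left side gives
$1-(x/y)^r$, and (\ref{key}) follows for $x\ne y$. For $x=y$ the right side of
(\ref{key}) equals $rx^{r-1}$, as it should.

For real $r$ put $\varepsilon_1(r)=1$ and
\begin{equation}\label{eps}
\varepsilon_k(r)=\sgn\big((1-r)^{k-1}(2-r)^{k-2}\cdots(k-1-r)\big),
\qquad k\ge2.
\end{equation}

\begin{proposition}\label{power}
Let $0<x_1<\cdots<x_k$ and $0<y_1<\cdots<y_k$. Then for every real $r$
\[
\sgn\det\big[(x_i+y_j)^{r-1}\big]_{i,j=1}^k=\varepsilon_k(r).
\]
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Let $k\ge2$. Divide row
$i$ by the positive number $(x_i+y_1)^{r-1}$, so that the first column
consists of ones. Subtract row $i$ from row $i+1$ for $i=k-1,\ldots,1$, and
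expand along the first column. By (\ref{deriv}), the determinant that remains
has the entries
\[
\left.\left(\frac{t+y_j}{t+y_1}\right)^{r-1}\right|_{t=x_i}^{t=x_{i+1}}
=(1-r)(y_j-y_1)\int_{x_i}^{x_{i+1}}\frac{(t+y_j)^{r-2}}{(t+y_1)^{r}}\,dt,
\]
where $1\le i\le k-1$ and $2\le j\le k$. By linearity in each row it equals
\[
(1-r)^{k-1}\prod_{j=2}^k(y_j-y_1)
\int_B\det\big[(t_i+y_j)^{r-2}\big]\,
\prod_{i=1}^{k-1}\frac{dt_i}{(t_i+y_1)^{r}},
\]
where $B$ is the box $x_1<t_1<x_2<\cdots<t_{k-1}<x_k$. By the induction
hypothesis the integrand has sign $\varepsilon_{k-1}(r-1)$ throughout $B$. So
the whole expression has the sign of $(1-r)^{k-1}\varepsilon_{k-1}(r-1)$,
which is $\varepsilon_k(r)$.
\end{proof}

Next recall the integral form of the Cauchy--Binet formula, known as
Andr\'eief's identity or the basic composition formula \cite{k}. If
$f_1,\ldots,f_k$ and $g_1,\ldots,g_k$ are continuous on $(0,\infty)$ and every
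product $f_ig_j$ is absolutely integrable, then
\begin{equation}\label{cb}
\det\left[\int_0^\infty f_i\,g_j\,dt\right]
=\int\limits_{0<t_1<\cdots<t_k}\det[f_i(t_j)]\,\det[g_i(t_j)]\,dt_1\cdots dt_k.
\end{equation}
Indeed, by linearity in each column the left side is the integral of
$\det[f_i(t_j)]\prod_jg_j(t_j)$ over $(0,\infty)^k$. Splitting this region
according to the $k!$ orderings of the variables, and relabelling them, gives
the right side.

\begin{proposition}\label{minors}
Let $r>0$. Every $k\times k$ minor of $L_r$ has sign $\varepsilon_k(r)$.
\end{proposition}

\begin{proof}
Let the rows and columns of the minor correspond to the points
$x_1<\cdots<x_k$ and $y_1<\cdots<y_k$; the two lists may overlap. By
(\ref{key}) and (\ref{cb}) the minor equals
\[
r^k(y_1\cdots y_k)^r\!\!\int\limits_{0<t_1<\cdots<t_k}\!\!
\det\big[(x_i+t_j)^{r-1}\big]\det\big[(y_i+t_j)^{-r-1}\big]\,dt_1\cdots dt_k.
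\]
By Proposition \ref{power}, at every point of the region the first determinant
has sign $\varepsilon_k(r)$ and the second has sign $\varepsilon_k(-r)=1$.
\end{proof}

We now pass to eigenvalues. The $k\times k$ minors of a matrix $A$ are the
entries of its exterior power $\Lambda^kA$. If $A$ has eigenvalues
$\lambda_1,\ldots,\lambda_n$, then those of $\Lambda^kA$ are the products
$\lambda_{i_1}\cdots\lambda_{i_k}$ with $i_1<\cdots<i_k$. Perron's theorem
\cite[Section 8.2]{hj} says that a square matrix with positive entries has
just one eigenvalue of largest modulus, counting multiplicities, and that this
eigenvalue is positive.

\begin{proof}[Proof of Theorem \ref{signs}]
Let $1\le k\le n$. If $\varepsilon_k(r)=0$, then $\Lambda^kL_r=0$ by
Proposition \ref{minors}. Hence $\lambda_1\cdots\lambda_k=0$, and so
$\lambda_k=0$. This agrees with (\ref{rule}), since $r$ is then one of
$1,\ldots,k-1$.

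Otherwise $\varepsilon_k(r)\Lambda^kL_r$ has positive entries, and
$\varepsilon_k(r)\lambda_1\cdots\lambda_k$ is an eigenvalue of largest
modulus. By Perron's theorem
\[
\sgn(\lambda_1\cdots\lambda_k)=\varepsilon_k(r).
\]
For $k=1$ this says that $\lambda_1>0$. For $k\ge2$ we also have
$\varepsilon_{k-1}(r)\ne0$, and so
$\sgn\lambda_k=\varepsilon_k(r)/\varepsilon_{k-1}(r)$. By (\ref{eps}) this is
(\ref{rule}). If $k<n$, Perron's theorem also gives
$|\lambda_1\cdots\lambda_{k-1}\lambda_k|>
|\lambda_1\cdots\lambda_{k-1}\lambda_{k+1}|$, and hence
$|\lambda_k|>|\lambda_{k+1}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (v) are immediate from Theorem \ref{signs}. For the others, note
that $\lambda_1>0$ and, by (\ref{rule}),
\[
\sgn\lambda_{j+1}=\sgn(j-r)\,\sgn\lambda_j,\qquad 1\le j<n.
\]
If $r\le n$ is an integer, then $\lambda_1,\ldots,\lambda_r$ alternate in sign
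and the other eigenvalues vanish. This is (ii). If $r>n-1$, and in particular
if $r=n$, then all $n$ eigenvalues alternate in sign. This gives (iv).

Finally, let $r<n$ be a noninteger. Then the signs alternate as far as
$\lambda_{\lfloor r\rfloor+1}$ and do not change after that. So if
$\lfloor r\rfloor=2k$, the $k$ eigenvalues
$\lambda_2,\lambda_4,\ldots,\lambda_{2k}$ are negative and the rest are
positive. If $\lfloor r\rfloor=2k-1$, the $k$ eigenvalues
$\lambda_1,\lambda_3,\ldots,\lambda_{2k-1}$ are positive and the rest are
negative. This is (iii).
\end{proof}

Let $P_r=[(p_i+p_j)^r]$. On comparing their theorem with the one in \cite{bj},
Bhatia, Friedland and Jain noticed that $\In(P_r)=\In(L_{r+1})$ for $r>0$. The
third question at the end of \cite{bfj} asks for a reason. Formula (\ref{key})
supplies one: the kernel of $L_{r+1}$ is the kernel $(x+t)^r$ of $P_r$ composed
with a kernel whose minors are all positive, and such a composition preserves
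the common sign of the minors of each order.

\begin{corollary}
For $r>-1$, corresponding minors of $P_r$ and $L_{r+1}$ have the same sign. So
do corresponding eigenvalues, when these are listed by decreasing modulus. In
particular $\In(P_r)=\In(L_{r+1})$.
\end{corollary}

\begin{proof}
By Propositions \ref{power} and \ref{minors}, the $k\times k$ minors of both
matrices have sign $\varepsilon_k(r+1)$. The proof of Theorem \ref{signs}
applies to any real symmetric matrix whose minors have these signs.
\end{proof}

We close with a remark and a question.

\begin{enumerate}
\item Negative exponents need no further work. With
$D=\mathrm{diag}(p_1,\ldots,p_n)$ we have $-L_{-r}=D^{-r}L_rD^{-r}$, as noted
in \cite{bfj}. So the minors of $-L_{-r}$ have the same signs as those of
$L_r$, and Theorem \ref{signs} holds for $-L_{-r}$ as well.

\item Bhatia and Jain \cite{bj2} have found the inertia of the Kwong matrices
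$[(p_i^r+p_j^r)/(p_i+p_j)]$. Is there a counterpart of (\ref{key}) that leads
to an equally short proof of their result?
\end{enumerate}

\end{document}
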